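\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Extreme points in preduals of holomorphic algebras]{Extreme points in preduals of algebras of holomorphic functions and the Daugavet equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Jung proved that $\Ho^\infty(B_E)$ has the Daugavet property and that the unit ball of its predual has no strongly exposed points. We ask whether this ball has any extreme points at all. We prove that it has none when $\dim E\leq 2$ or $E=\ell_p(\Gamma)$, $1\leq p<\infty$, and that the same holds over every bounded convex domain in $\C^2$. This extends theorems of T.~Ando and of R.~Clou\^atre and K.~R.~Davidson. The general statement is false: every non-reflexive Banach space has almost isometric renormings for which the ball of the predual has an exposed point. Along the way we show that Henkin's theorem for positive measures holds on all bounded convex domains in $\C^2$ and fails on one in $\C^3$. Finally, we obtain the Daugavet equation for every operator on $\Ho^\infty(U;F)$ that fixes no copy of $\ell_\infty$, for arbitrary bounded domains $U$ and Banach spaces $F$.
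\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces are complex and non-zero. We write $B_E$ and $\overline B_E$ for the open and closed unit balls of $E$, $\T$ for the unit circle, and $\Pol(^mE)$ for the continuous $m$-homogeneous scalar polynomials on $E$. Let $U\subset E$ be a bounded domain, that is, a non-empty bounded connected open set. The bounded holomorphic mappings from $U$ to a Banach space $F$ form the space $\Ho^\infty(U;F)$, with the supremum norm. Those which extend continuously to $\overline U$ form $\A_\infty(U;F)$, and the uniformly continuous ones form $\A_u(U;F)$. We omit $F$ when $F=\C$.

By a theorem of J.~Mujica \cite{Mu}, $\Ho^\infty(U)$ is the dual of the closed span $G^\infty(U)$ of the evaluations $\delta_x$, $x\in U$, in $\Ho^\infty(U)^*$. Since the evaluations are norming, the closed unit ball of $G^\infty(U)$ is their closed absolutely convex hull, and every element of $G^\infty(U)$ has the form $\sum_i a_i\delta_{x_i}$ with $\sum_i|a_i|<\infty$. On bounded sets, weak$^*$ convergence is pointwise convergence on $U$. By an extreme or exposed point of a Banach space we mean one of its closed unit ball.

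Our starting point is the main result of M.~Jung \cite[Theorem 2.1, Corollaries 2.2 and 2.3]{Jung}. It says that the duals of $\A_u(B_E)$, $\A_\infty(B_E)$ and $\Ho^\infty(B_E)$ have no weak$^*$-strongly exposed points. In particular $G^\infty(B_E)$ has no strongly exposed points, and Jung deduces that the three algebras have the Daugavet property. Much more is true for Euclidean balls. T.~Ando \cite{Ando} showed for the disc, and R.~Clou\^atre and K.~R.~Davidson \cite{CD} for the ball of $\C^d$, that the predual of $\Ho^\infty$ has no extreme points. The natural common strengthening would be the following statement:
\begin{equation}\label{eq:question}
\text{$G^\infty(B_E)$ has no extreme points, for every Banach space $E$.}
\end{equation}

The paper is arranged as follows. In Section \ref{sec:exposed} we note that no extreme point of $G^\infty(U)$ remains extreme in the bidual (Proposition \ref{prop:preserved}), and then we disprove \eqref{eq:question}. In fact, the word ``strongly'' cannot be removed from Jung's theorem, and every non-reflexive space provides counterexamples after an arbitrarily small change of norm (Theorem \ref{thm:exposed}). In Section \ref{sec:none} we prove that $G^\infty(U)$ has no extreme points if $U$ is any bounded convex domain in $\C^2$ or the unit ball of $\ell_p(\Gamma)$, $1\leq p<\infty$ (Theorem \ref{thm:none}). The proof rests on a version of Henkin's theorem which needs no boundary regularity. Section \ref{sec:three} shows that this version fails in dimension three (Theorem \ref{thm:three}). In Section \ref{sec:DE} we extend Jung's Daugavet theorem to all bounded domains, all range spaces and a much larger class of operators (Theorem \ref{thm:DE}). We do not decide whether $G^\infty(B_E)$ can have an extreme point when $E$ is reflexive, even when $\dim E=3$.

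\section{Exposed points of $G^\infty(B_E)$}\label{sec:exposed}

A strongly exposed point remains extreme in the bidual. The following observation therefore contains \cite[Corollary 2.2]{Jung}.

\begin{proposition}\label{prop:preserved}
For every bounded domain $U$, no element of $G^\infty(U)$ is an extreme point of $\Ho^\infty(U)^*$.
\end{proposition}

\begin{proof}
Up to a unimodular factor, an extreme point of the dual of a uniform algebra is a character $\chi$ in the Choquet boundary. Given finitely many other characters and $\eps>0$, some $g$ in the algebra satisfies $\|g\|=\chi(g)=1$ and has modulus less than $\eps$ at those characters \cite[Chapter II]{Ga}. By the maximum principle, $\chi$ is not an evaluation at a point of $U$. If $\chi=\sum a_i\delta_{x_i}$, taking the characters $\delta_{x_1},\dots,\delta_{x_n}$ gives $1\leq\eps\sum_i|a_i|+\sum_{i>n}|a_i|$ for all $\eps$ and $n$, which is absurd.
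\end{proof}

We now show that exposed points can exist nevertheless.

\begin{theorem}\label{thm:exposed}
Let $E$ be a non-reflexive Banach space and $0<\eta<1$. There is an equivalent norm on $E$ whose open unit ball $V$ satisfies
\[
(1+\eta)^{-1}B_E\subset V\subset(1+2\eta)B_E
\]
and for which $G^\infty(V)$ has an exposed point. The exposing function can be taken in $\A_u(V)$.
\end{theorem}

The exposed point will be a directional derivative whose extremal discs escape to the bidual. The exposing function is a left inverse of these discs, of the kind used by L.~Lempert \cite{Le}. We first choose the directions of escape, using an averaging argument in the spirit of A.~M.~Davie and T.~W.~Gamelin \cite{DG}.

\begin{lemma}\label{lem:escape}
Let $Z$ be non-reflexive and $\eta>0$. There is a sequence $(y_n)$ in $\eta\overline B_Z$ with the following property. Put $C_k=\operatorname{conv}\{y_n:n\geq k\}$, and let $\mu_k$ be finitely supported probability measures on $\T\times C_k$. Suppose that for all $j\geq0$ and $m\geq1$ the functionals
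\[
P\longmapsto\int\zeta^{j+2m-1}P(y)\,d\mu_k(\zeta,y)
\]
converge in the norm of $\Pol(^mZ)^*$, as $k\to\infty$, to some $\tau_{j,m}$. Then all $\tau_{j,m}$ vanish, and $\int\zeta^n\,d\mu_k\to0$ for every integer $n\neq0$.
\end{lemma}

\begin{proof}
By James' characterization of reflexivity \cite{Ja}, there are $(u_n)\subset\eta\overline B_Z$ and a bounded sequence $(z_l^*)\subset Z^*$ such that $z_l^*(u_n)=1$ for $l\leq n$ and $z_l^*(u_n)=0$ for $l>n$. Then $z_l^*\to0$ pointwise on $Z_0=\overline{\operatorname{span}}\{u_n\}$.

Let $W_m\subset\Pol(^mZ)^*$ be the closed span of the evaluations at points of $Z_0$. It is separable, and $W_1=Z_0$. Choose a countable set $\mathcal F_m\subset\Pol(^mZ)$ which separates the points of $W_m$, with all $z_l^*$ in $\mathcal F_1$. Ramsey's theorem and a diagonal argument give a subsequence $(w_n)$ of $(u_n)$ such that, for every $m$ and every $P\in\mathcal F_m$ with symmetric $m$-linear form $\check P$, the limit
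\[
c_P=\lim\check P(w_{n_1},\dots,w_{n_m})\qquad(n_1<\dots<n_m,\ n_1\to\infty)
\]
exists. Put $y_n=(w_{n+1}+\dots+w_{2n})/n$. Each $y\in C_k$ is a convex combination of the $w_i$, $i>k$, with coefficients at most $1/k$. In the expansion of $\check P(y,\dots,y)$, the terms with a repeated index thus have total weight at most $\binom m2/k$. Hence $\sup_{C_k}|P-c_P|\to0$.

Now let $(\mu_k)$ be as in the statement. Pass to any subsequence along which $M_n=\lim_k\int\zeta^n\,d\mu_k$ exists for all $n$. Then
\[
\tau_{j,m}\in W_m,\qquad\tau_{j,m}(P)=c_PM_{j+2m-1}\quad(P\in\mathcal F_m).
\]
As $c_{z_l^*}=1$ and $\tau_{j,1}\in Z_0$, we get $M_{j+1}=\lim_lz_l^*(\tau_{j,1})=0$ for every $j\geq0$. So $M_n=0$ for $n\neq0$. It follows that $\tau_{j,m}$ vanishes on $\mathcal F_m$, and therefore $\tau_{j,m}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exposed}]
Choose $a\in E$ and $s\in E^*$ with $\|a\|=\|s\|=s(a)=1$. Choose $v\in\ker s$ with $\|v\|=\eta$, and $t\in E^*$ with $t(v)=1$ and $t(a)=0$. Put $\theta=\eta/\|t\|\leq\eta$. The space $Z=\ker s\cap\ker t$ is non-reflexive, and we write $x=s(x)a+t(x)v+z(x)$ with $z(x)\in Z$. Take $(y_n)$ and $C_k$ from Lemma \ref{lem:escape}, and set
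\begin{gather*}
\phi_n(\xi)=a+\xi v+\xi^2y_n,\qquad r_n=n/(n+1),\\
\Sigma=(1+\eta)^{-1}\overline B_E\ \cup\ \{(1+\theta/2)a\}\ \cup\ \{\phi_n(\xi):n\geq1,\ |\xi|\leq r_n\}.
\end{gather*}
Let $V$ be the interior of the convex hull of $\T\Sigma$. It satisfies the required inclusions, and $a\in V$. On $\Sigma$, and hence on $\overline V$, we have $|s|\leq1+\theta/2$ and $|s|+\theta|t|\leq1+\theta$. Thus
\[
f=\frac{\theta t}{1+\theta-s}
\]
belongs to $\A_u(V)$ and $\|f\|\leq1$.

Define $\varphi(g)=dg(a)v$. It is a norm limit of difference quotients of evaluations, so $\varphi\in G^\infty(V)$. The maximum principle, applied to the new norm, shows that $\phi_n(\xi)\in V$ for $|\xi|<r_n$. Since $\varphi(g)=(g\circ\phi_n)'(0)$, we get $\|\varphi\|\leq1/r_n$ for all $n$. Also $f(\phi_n(\xi))=\xi$, so $\|\varphi\|=\varphi(f)=1$. We shall prove that $f$ exposes $\varphi$.

\emph{Claim.} For all $k$ and $\delta>0$ there is $\gamma>0$ such that, if $x\in V$, $\zeta\in\T$ and $|f(x)-\zeta|<\gamma$, then $\dist(x,\,a+\zeta v+\zeta^2C_k)<\delta$.

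Put $\ell=s+\theta\bar\zeta t$. Then $\re\ell\leq1+\theta$ on $\T\Sigma$, and
\[
|\ell(x)-(1+\theta)|=|1+\theta-s(x)|\,|f(x)-\zeta|\leq4\gamma.
\]
On the first two parts of $\Sigma$ we have $|\ell|\leq1+\theta/2$, while $\ell(\omega\phi_n(\xi))=\omega(1+\theta\bar\zeta\xi)$ for $\omega\in\T$. If the real part of this last number is close to $1+\theta$, then $\xi$ is close to $\zeta$ and $\omega$ is close to $1$; moreover $n$ is large, because $|\xi|\leq r_n$. So there is $\beta>0$, independent of $\zeta$, such that every point of $\T\Sigma$ with $\re\ell>1+\theta-\beta$ lies within $\delta/2$ of $a+\zeta v+\zeta^2y_n$ for some $n\geq k$. When $x$ is written as a convex combination of points of $\T\Sigma$, the remaining points have total weight at most $4\gamma/\beta$. As $\Sigma$ is bounded, the claim follows.

Let $\psi\in G^\infty(V)$ satisfy $\|\psi\|\leq1$ and $\re\psi(f)=1$. Approximate $\psi$ in norm by convex combinations $\sum c_i\bar\zeta_i\delta_{x_i}$ with $\zeta_i\in\T$ and $x_i\in V$. Then $\sum c_i\re(\bar\zeta_if(x_i))$ tends to $1$. For each $\gamma>0$, the total weight of the indices with $|f(x_i)-\zeta_i|\geq\gamma$ therefore tends to $0$. By the claim, there are finitely supported probability measures $\mu_k$ on $\T\times C_k$ such that
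\begin{equation}\label{eq:rep}
\psi(g)=\lim_k\int\bar\zeta\,g(a+\zeta v+\zeta^2y)\,d\mu_k(\zeta,y)
\end{equation}
for every continuous polynomial $g$ on $E$. The convergence is uniform over polynomials of bounded degree and bounded norm, since these are uniformly bounded and equi-Lipschitz on bounded sets.

Every continuous polynomial is a finite sum of terms $g=(s-1)^it^j(P\circ z)$ with $P\in\Pol(^mZ)$ and $i,j,m\geq0$. If $i\geq1$, then $\psi(g)=0$ by \eqref{eq:rep}. If $i=0$ and $m\geq1$, the integrand in \eqref{eq:rep} is $\zeta^{j+2m-1}P(y)$ and the convergence is uniform for $\|P\|\leq1$. Lemma \ref{lem:escape} gives $\psi(g)=0$. It also shows that $\psi(t^j)=\lim_k\int\zeta^{j-1}d\mu_k$ equals $1$ for $j=1$ and $0$ otherwise. Thus $\psi$ and $\varphi$ agree on polynomials. Each $g\in\Ho^\infty(V)$ is the bounded pointwise limit of the Ces\`aro means of its Taylor series at $0$, so $\psi=\varphi$.
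\end{proof}

\section{Preduals without extreme points}\label{sec:none}

The next result contains the extreme point theorems of \cite{Ando} and \cite{CD}, which concern $\ell_2^d$.

\begin{theorem}\label{thm:none}
The space $G^\infty(U)$ has no extreme points if $U$ is
\begin{enumerate}
\item[(a)] a bounded convex domain in $\C^2$, or
\item[(b)] the open unit ball of $\ell_p(\Gamma)$, where $1\leq p<\infty$ and $\Gamma$ is any non-empty set.
\end{enumerate}
In particular, $G^\infty(B_E)$ has no extreme points if $\dim E\leq2$ or $E$ is a Hilbert space.
\end{theorem}

In case (b), a functional $\sum a_i\delta_{x_i}$ involves only a countable set $\Gamma_0$ of coordinates. The coordinate projection shows that $G^\infty(B_{\ell_p(\Gamma_0)})$ sits isometrically in $G^\infty(U)$. So we assume from now on that $\Gamma$ is countable.

Let $K=\overline U$, with the topology of coordinatewise convergence; it is compact and metrizable. Let $\Q$ be the polynomials in the coordinates $z_j$, and let $A$ be the closure of $\Q$ in $C(K)$. Every $f\in\Ho^\infty(U)$ is the pointwise limit on $U$ of a sequence in $\Q$ bounded by $\|f\|$. To see this, dilate about a point of $U$ (about $0$ in case (b), where we also truncate the coordinates) and use the Oka--Weil theorem.

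A complex Borel measure $\nu$ on $K$ is a \emph{Henkin measure} if $\int q_n\,d\nu\to0$ for every bounded sequence $(q_n)$ in $A$ which tends to $0$ pointwise on $U$. It is enough to test sequences in $\Q$. Henkin measures form a norm closed $A$-module.

For such a measure, put $[\nu](f)=\lim\int q_n\,d\nu$, where $q_n\to f$ as above. This is a well defined functional on $\Ho^\infty(U)$ of norm at most $\|\nu\|$. The unit ball of $\Ho^\infty(U)$ is weak$^*$ metrizable, and a diagonal argument shows that $[\nu]$ is weak$^*$ continuous on it. Hence $[\nu]\in G^\infty(U)$. Conversely, by the Hahn--Banach theorem, every $\varphi\in G^\infty(U)$ equals $[\nu]$ for a Henkin measure with $\|\nu\|=\|\varphi\|$. We call such measures \emph{minimal}. Every positive Henkin measure is minimal.

\begin{theorem}\label{thm:henkin}
In cases \textup{(a)} and \textup{(b)}, every measure which is absolutely continuous with respect to a minimal Henkin measure is a Henkin measure.
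\end{theorem}

Results of this type go back to G.~M.~Henkin \cite{He}. They are known for strictly pseudoconvex domains and for polydiscs; see \cite{Be,CR} and \cite[Chapter 9]{Ru}. M.~Kosiek and K.~Rudol \cite{KR} have treated an abstract version of the problem by means of second duals. We do not use their work, and Theorem \ref{thm:three} will show that no such result can cover all bounded convex domains.

Say that a measure $\nu$ on $K$ is \emph{admissible} if $u_n\to0$ in $|\nu|$-measure whenever $u_n\in A$, $\re u_n\geq0$ and $u_n\to0$ pointwise on $U$. Admissibility passes to sums and to absolutely continuous measures, and measures carried by $U$ are admissible.

\begin{lemma}\label{lem:admissible}
Minimal Henkin measures are admissible.
\end{lemma}

\begin{proof}
Given $(u_n)$, the functions $g_n=1/(1+u_n)$ belong to $A$, tend to $1$ on $U$, and satisfy $|g_n|\leq(1+|u_n|^2)^{-1/2}$. For $q\in A$ we have $\int q\,d\nu=\lim\int qg_n\,d\nu$. Hence
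\[
\|\nu\|=\|[\nu]\|\leq\liminf_n\int(1+|u_n|^2)^{-1/2}\,d|\nu|,
\]
which forces $u_n\to0$ in measure.
\end{proof}

The next lemma is the main step. In case (a) we combine the compression argument of Cole's lemma on quotients of uniform algebras with the theorem of M.~Crouzeix and C.~Palencia \cite{CP}. The latter states that $\|q(T)\|\leq(1+\sqrt2)\sup_{W(T)}|q|$ for every polynomial $q$ and every Hilbert space operator $T$, where $W(T)$ is the numerical range. The peaking functions we use are modelled on those of A.~M.~Davie and B.~{\O}ksendal \cite{DO}.

\begin{lemma}\label{lem:slice}
Let $\lambda\in z_1(U)$. Let $\rho$ be an admissible measure which annihilates $(z_1-\lambda)A$ and satisfies $|\rho|(\{z_1=\lambda\})=0$. Then $\rho$ is a Henkin measure.
\end{lemma}

\begin{proof}
Fix a bounded sequence $(q_n)$ in $\Q$ tending to $0$ on $U$.

\emph{Case \textup{(b)}.} The function $r(\zeta)=\frac1p\log(1-|\zeta|^p)$ is strictly concave on the unit disc. So there is $c\in\C$ such that $r(\zeta)<r(\lambda)+\re(c(\zeta-\lambda))$ for $\zeta\neq\lambda$. Writing $z=(z_1,z')$, we see that
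\[
R(z)=(\lambda,\,e^{-c(z_1-\lambda)}z')
\]
maps $K\setminus\{z_1=\lambda\}$ into $U$. The difference $q_n-q_n\circ R$ is an entire function of finitely many coordinates which vanishes on $\{z_1=\lambda\}$, so it lies in $(z_1-\lambda)A$. By dominated convergence, $\int q_n\,d\rho=\int q_n\circ R\,d\rho\to0$.

\emph{Case \textup{(a)}.} Put $D=\{w:(\lambda,w)\in U\}$. By convexity, $\overline D=\{w:(\lambda,w)\in K\}$. We first move $\rho$ to $\partial D$.

Let $H_0$ and $H_1$ be the closures of $\Q$ and $(z_1-\lambda)\Q$ in $L^2(|\rho|)$, and let $\Pi$ be the orthogonal projection onto $H=H_0\ominus H_1$. Both $H_0$ and $H_1$ are invariant under multiplication by polynomials. Compression to $H$ is therefore multiplicative on $\Q$. It sends $z_1$ to $\lambda I$ and $z_2$ to some operator $T$. For a unit vector $h\in H$,
\[
(\lambda,\langle Th,h\rangle)=\int(z_1,z_2)\,|h|^2\,d|\rho|\in K,
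\]
so $W(T)\subset\overline D$. Integration against $\rho$ has norm at most $\|\rho\|^{1/2}$ on $H_0$ and vanishes on $H_1$. Since $\Pi q=q(\lambda,T)\Pi1$, we obtain
\[
\Big|\int q\,d\rho\Big|\leq(1+\sqrt2)\,\|\rho\|\,\sup_{w\in\partial D}|q(\lambda,w)|\qquad(q\in\Q).
\]
Consequently there is a measure $\tau$ on $\partial D$ such that
\begin{equation}\label{eq:tau}
\int q\,d\rho=\int q(\lambda,w)\,d\tau(w)\qquad(q\in A).
\end{equation}

Next we show that $\tau$ is absolutely continuous with respect to arc length. For $b\in\partial D$ choose a complex affine function $L_b$, whose linear part has Euclidean norm one, with $L_b(\lambda,b)=0$ and $\re L_b>0$ on $U$. Then $\re L_b(x)\geq\dist(x,\partial U)$ for $x\in U$. Applying this at one fixed point of $\{\lambda\}\times D$, we find $\kappa>0$, independent of $b$, such that
\[
\kappa|w-b|\leq|L_b(\lambda,w)|\leq|w-b|\qquad(w\in\C).
\]
Let $S\subset\partial D$ be a compact set of length zero. For each $n$, cover $S$ by finitely many discs with centres $b_i\in S$ and radii $r_i$, where $\sum r_i<n^{-2}$. Put
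\[
u_n=n\sum_i\frac{r_i}{r_i+L_{b_i}}\in A.
\]
Every summand has non-negative real part on $K$. At a point of $\{\lambda\}\times S$ we have $|L_{b_i}|\leq r_i$ for some $i$, so $\re u_n\geq n/4$ there. The lower bounds for $|L_b|$ show that $u_n\to0$ pointwise on $U$ and on $\{\lambda\}\times(\partial D\setminus S)$. Thus the functions $u_n/(1+u_n)\in A$ are bounded by $1$ and converge on $\{\lambda\}\times\partial D$ to the indicator of $\{\lambda\}\times S$. They tend to $0$ in $|\rho|$-measure, because $\rho$ is admissible. Now \eqref{eq:tau} gives $\tau(S)=0$, and absolute continuity follows by regularity.

Finally, let $g$ be a weak$^*$ cluster point of $(q_n(\lambda,\cdot))$ in $L^\infty(\partial D)$. By Cauchy's formula, $\int_{\partial D}g(w)(w-\xi)^{-1}dw=0$ for all $\xi\notin\partial D$. A measure whose Cauchy transform vanishes almost everywhere is zero, so $g=0$. Hence $\int q_n\,d\rho\to0$ by \eqref{eq:tau}.
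\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:henkin}]
We claim that $\bar z_j\nu$ is a Henkin measure whenever $\nu$ is an admissible Henkin measure. Since $\bar z_j\nu$ is again admissible, the claim can be iterated. Lemma \ref{lem:admissible}, the Stone--Weierstrass theorem and the density of $C(K)$ in $L^1(|\nu|)$ then give the theorem.

We may take $j=1$. As in Valskii's decomposition \cite[Chapter 9]{Ru}, write $[\nu]=\sum a_i\delta_{x_i}$ and regard this sum as a measure $\nu_0$ carried by $U$. Then $\bar z_1\nu_0$ is a Henkin measure, and $\sigma=\nu-\nu_0$ is admissible and annihilates $A$.

Let $\Delta$ be a disc centred at $0$ which contains $z_1(K)$, and let $m$ be area measure. The function $\lambda\mapsto\int|z_1-\lambda|^{-1}d|\sigma|$ is integrable on $\Delta$, and $\bar z_1=\pi^{-1}\int_\Delta(z_1-\lambda)^{-1}dm(\lambda)$ on $K$. So $\rho_\lambda=(z_1-\lambda)^{-1}\sigma$ is a finite measure for almost every $\lambda$, and
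\begin{equation}\label{eq:cauchy}
\int q\,\bar z_1\,d\sigma=\frac1\pi\int_\Delta\Big(\int q\,d\rho_\lambda\Big)dm(\lambda)\qquad(q\in A).
\end{equation}
If $\lambda\notin z_1(K)$, then $(z_1-\lambda)^{-1}\in A$ and $\rho_\lambda$ annihilates $A$. The set $z_1(K)\setminus z_1(U)$ is a convex curve and has area zero. For almost every $\lambda\in z_1(U)$, Lemma \ref{lem:slice} applies to $\rho_\lambda$. Thus almost every $\rho_\lambda$ is a Henkin measure, and the claim follows from \eqref{eq:cauchy} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Suppose that $\varphi$ is an extreme point, and write $\varphi=[\nu]$ with $\|\nu\|=1$. For every Borel set $S$, Theorem \ref{thm:henkin} gives the decomposition $\varphi=[1_S\nu]+[1_{K\setminus S}\nu]$ in $G^\infty(U)$. The two terms have norms at most $|\nu|(S)$ and $1-|\nu|(S)$, so $[1_S\nu]=|\nu|(S)\varphi$. If $d\nu=h\,d|\nu|$, this means that $qh=\varphi(q)$ almost everywhere for each $q\in\Q$. Taking $q=1$ and $q=z_j$, we see that $\nu$ is a unimodular multiple of the point mass at some $x\in K$.

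If $x\notin U$, this point mass is not a Henkin measure. In case (a), test it against $e^{-nL}$, where $L$ is affine, $L(x)=0$ and $\re L>0$ on $U$. In case (b), test it against $\ell_n^n$, where $\ell_n$ is a finitely supported functional of norm one with $\ell_n(x)>1-n^{-2}$.

So $x\in U$. For small $r>0$, the functionals
\[
f\longmapsto\frac1{2\pi}\int_0^{2\pi}f(x+re^{i\vartheta}e_1)(1\pm\cos\vartheta)\,d\vartheta=f(x)\pm\frac r2\,\partial_1f(x)
\]
are distinct points of the unit ball of $G^\infty(U)$ with midpoint $\delta_x$. This contradicts the extremality of $\varphi$.
\end{proof}

Together with Theorem \ref{thm:exposed}, this shows that the absence of extreme points is unstable.

\begin{cor}
The space $G^\infty(B_{\ell_1})$ has no extreme points, but there are equivalent norms on $\ell_1$, arbitrarily close to the usual one, for which the corresponding predual has an exposed point.
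\end{cor}

\section{Henkin measures in dimension three}\label{sec:three}

The restriction to dimension two in Theorem \ref{thm:henkin} cannot be relaxed, even for balls of norms. We keep the definitions of $K$, $A$ and Henkin measures.

\begin{theorem}\label{thm:three}
Let $U$ be the open unit ball of the three-dimensional space of complex symmetric $2\times2$ matrices with the operator norm. There are a Henkin probability measure $\mu$ and a measure $\nu\ll\mu$ which is not a Henkin measure.
\end{theorem}

\begin{proof}
The Cayley transform $W=(Z-iI)(Z+iI)^{-1}$ identifies $U$ with the tube of symmetric matrices $Z=X+iY$ with $Y$ positive definite. It identifies the closed tube with the part of $K$ where
\[
d=\det(I-W)=-4/\det(Z+iI)
\]
does not vanish. We regard elements of $A$ as functions of $Z$, and we construct $\mu$ on the real symmetric matrices $X$. Frequencies $\xi$ are also real symmetric matrices, and $e_\xi(Z)=e^{i\tr(\xi Z)}$. By the Paley--Wiener theorem, the Fourier spectrum of $q(X)$, for $q\in A$, consists of positive semidefinite matrices.

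Take a Schwartz function $h\geq0$ of integral one whose spectrum consists of matrices with entries in $[-1,1]$. Put $t_k=100^k$ and form the Riesz products
\[
\mu_n=h(X)\prod_{k=1}^n\big(1+\cos\tr(\xi_kX)\big)\,dX,\qquad
\xi_k=\begin{pmatrix}0&t_k\\t_k&t_k^2/2\end{pmatrix}.
\]
On expanding, the density is $h$ plus multiples of functions $he_\xi$, where $\xi=\pm\xi_k+\sum_{j<k}\epsilon_j\xi_j$ and $\epsilon_j\in\{0,\pm1\}$. A matrix $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$ in the spectrum of such a function satisfies
\[
|\alpha|\leq1,\qquad|\beta|\geq0.97\,t_k,\qquad|\gamma|\leq0.51\,t_k^2.
\]
Its determinant is negative, so it is not semidefinite of either sign. Hence $\int q\,d\mu_n=\int qh\,dX$ for $q\in A$. In particular, $\mu_n$ is a probability measure.

On each bounded set the Fourier transforms of the $\mu_n$ are eventually independent of $n$. By L\'evy's theorem, the $\mu_n$ converge weakly to a probability measure $\mu$ with smooth Fourier transform, and so $\mu$ has moments of all orders. The expansion also gives $\int e_{\xi_k}\,d\mu=1/2$ for all $k$. Since $h$ is entire and decreases rapidly on horizontal planes, a shift of contour yields
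\[
\int q\,d\mu=\int qh\,dX=\int q(X+iI)\,h(X+iI)\,dX\qquad(q\in A).
\]
Thus $\mu$ is a Henkin measure, by dominated convergence.

The matrices $\eta_k=\xi_k+\operatorname{diag}(2,0)$ are positive semidefinite and their traces tend to infinity. Therefore the functions $q_k=d\,e_{\eta_k}$, extended by zero where $d=0$, form a bounded sequence in $A$ which tends to $0$ on $U$. As $1/d$ is a polynomial in $X$, the measure $\nu=d^{-1}e^{-2iX_{11}}\mu$ is finite. But $\int q_k\,d\nu=\int e_{\xi_k}\,d\mu=1/2$ for all $k$.
\end{proof}

This example does not produce an extreme point. It shows that an extension of Theorem \ref{thm:none} to all finite-dimensional spaces cannot be based on Theorem \ref{thm:henkin}.

\section{The Daugavet equation for holomorphic mappings}\label{sec:DE}

An operator $T$ on a Banach space satisfies the \emph{Daugavet equation} if $\|I+T\|=1+\|T\|$. The space has the \emph{Daugavet property} if all rank-one operators do. In that case all weak$^*$ slices of the dual ball have diameter two \cite{KSSW}, so the dual has no weak$^*$-strongly exposed points. An operator \emph{fixes a copy} of $Y$ if it is bounded below on a subspace isomorphic to $Y$.

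P.~Wojtaszczyk \cite{Wo} proved the Daugavet property for uniform algebras without non-trivial idempotents, and H.~J.~Lee and H.-J.~Tag \cite{LT} studied vector-valued function algebras. L.~Weis and D.~Werner \cite{WW} proved the equation for operators fixing no copy of $C[0,1]$ on $C(S)$ with $S$ perfect. V.~M.~Kadets and M.~M.~Popov \cite{KP} treated rich subspaces of $C(S)$, and we claim no novelty for what their theory yields for scalar functions. The following theorem allows any range space and contains \cite[Theorem 2.1 and Corollary 2.3]{Jung}.

\begin{theorem}\label{thm:DE}
Let $U$ be a bounded domain in a Banach space, $F$ a Banach space, and $X$ one of $\A_u(U;F)$, $\A_\infty(U;F)$, $\Ho^\infty(U;F)$. An operator $T$ on $X$ satisfies the Daugavet equation if
\begin{enumerate}
\item[(a)] $T$ fixes no copy of $C[0,1]$, or
\item[(b)] $X=\Ho^\infty(U;F)$ and $T$ fixes no copy of $\ell_\infty$.
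\end{enumerate}
\end{theorem}

We use two theorems of H.~P.~Rosenthal. If $\Delta$ is a compact metric space, an operator on $C(\Delta)$ whose adjoint has non-separable range fixes a copy of $C[0,1]$ \cite{Ro2}; this was also used in \cite{WW}. An operator $R$ on $\ell_\infty$ with $\inf_j\|Re_j\|>0$ fixes a copy of $\ell_\infty$ \cite{Ro1}.

We also use the following facts about the uniform closure $P(M)$ of the polynomials on a compact set $M\subset\C$ with connected complement \cite[Chapter II]{Ga}. Every point of $\partial M$ is a peak point. There is a finite positive measure $\omega$ on $\partial M$ such that every closed $\omega$-null set $\Delta\subset\partial M$ is a peak interpolation set. For such a set there is a bounded linear extension operator $J:C(\Delta)\to P(M)$ \cite{MP}.

\begin{lemma}\label{lem:narrow}
Let $\Delta_0\subset\partial M$ be a Cantor set, and let $S:P(M)\to Y$ fix no copy of $C[0,1]$. There is $t\in\Delta_0$ such that $Sp_n\to0$ weakly whenever $(p_n)$ is bounded and tends to $0$ pointwise off $t$.
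\end{lemma}

\begin{proof}
Since $\Delta_0$ contains uncountably many disjoint Cantor sets, one of them, $\Delta$, is $\omega$-null. Let $u$ peak on $\Delta$. The operators $S_m\phi=S(u^mJ\phi)$ on $C(\Delta)$ fix no copy of $C[0,1]$, so their adjoints have separable ranges. Hence some $t\in\Delta$ is an atom of none of the measures $S_m^*y^*$, for $m\geq1$ and $y^*\in Y^*$. If a measure $\rho$ on $\partial M$ represents $S^*y^*$, then $S_m^*y^*\to\rho|_\Delta$ in norm, so $\rho(\{t\})=0$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DE}]
Let $0<\eps<\|T\|$. Choose $f\in X$ and $y^*\in F^*$ of norm one such that $h=y^*\circ Tf$ has norm greater than $\|T\|-\eps$. If $h$ is constant, multiply it by a linear functional of supremum norm one on $U$. In either case $h$ is non-constant, $\|h\|>\|T\|-\eps$, and $|h(x)|\leq\|(Tf)(x)\|$ on $U$.

Let $M$ be the polynomial hull of $\overline{h(U)}$. It is connected and is not a point, so $\partial M$ is perfect. Also $\partial M\subset\overline{h(U)}$. Choose a Cantor set $\Delta_0\subset\partial M$ on which $|\zeta|>\|T\|-\eps$. Put $e=Tf/\|T\|$ and define
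\[
S:P(M)\to X,\qquad Sp=T\big((p\circ h)(e-f)\big).
\]
We claim that there are $t\in\Delta_0$ and $p\in P(M)$ with
\begin{equation}\label{eq:peak}
p(t)=1,\qquad|p|+|1-p|\leq1+\eps\ \text{ on }M,\qquad\|Sp\|<\eps.
\end{equation}
For $t\in\Delta_0$, let $b_t$ peak at $t$ and put $p_{t,n}=1-(1-b_t^n)^\alpha$. For a small fixed $\alpha>0$, these functions satisfy the first two conditions in \eqref{eq:peak}. As $n\to\infty$, they tend to $0$ uniformly outside each neighbourhood of $t$.

In case (a), $S$ factors through $T$ and so fixes no copy of $C[0,1]$. Take $t$ from Lemma \ref{lem:narrow}. By Mazur's theorem, a convex combination of the $p_{t,n}$ satisfies \eqref{eq:peak}.

In case (b), choose points $t_j\in\Delta_0$ with disjoint neighbourhoods. Choose $p_j=p_{t_j,n_j}$ with $|p_j|\leq2^{-j}$ outside the $j$th neighbourhood. Then $\sum|p_j|\leq2+\eps$, so the pointwise sum $\sum c_j(p_j\circ h)(e-f)$ defines a bounded operator from $\ell_\infty$ to $X$. Its composition with $T$ fixes no copy of $\ell_\infty$. Hence $\inf_j\|Sp_j\|=0$, and the claim is proved.

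With $p$ as in \eqref{eq:peak}, the function $g=f+(p\circ h)(e-f)$ satisfies $\|g\|\leq1+\eps$ and $\|Tg-Tf\|<\eps$. Choose $x_j\in U$ with $h(x_j)\to t$. Then $g(x_j)-e(x_j)\to0$, and therefore
\[
(1+\eps)\|I+T\|\geq\limsup_j\|e(x_j)+(Tf)(x_j)\|-\eps\geq\Big(1+\frac1{\|T\|}\Big)(\|T\|-\eps)-\eps.
\]
Let $\eps\to0$.
\end{proof}

\begin{remark}
If $U$ is separable, $\Ho^\infty(U)$ embeds in $\ell_\infty$. Part (b) then says that every operator on $\Ho^\infty(U)$ which fails the Daugavet equation fixes a copy of $\Ho^\infty(U)$ itself. The operator $-I$ shows that $\ell_\infty$ cannot be replaced in (b) by any space which does not embed in $\ell_\infty$. In the same way, $C[0,1]$ is optimal in (a), because $\A_u(U)$ is separable when $U\subset\C^d$.
\end{remark}

\end{document}
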